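\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\DD}{\boldsymbol{DD}}
\newcommand{\Hn}{\mathcal{H}^{n}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\sn}{sn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hingelemma}[theorem]{Hinge Lemma}
\newtheorem{submersionlemma}[theorem]{Submersion Lemma}
\newtheorem{fiberlemma}[theorem]{Fiber Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{maintheorem}{Main Theorem}
\numberwithin{equation}{section}

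\begin{document}

\title{Ricci Curvature and Manifolds with Almost Maximal Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pro, Sill and Wilhelm proved that a closed manifold with sectional curvature $\geq k$, radius $\leq r$ and almost maximal volume is diffeomorphic to $S^n$ or $\R P^n$. We obtain the same conclusion with no pointwise curvature bound. It suffices that, for some $p>n/2$, the part of the Ricci curvature below $(n-1)k$ be small in $L^p$ and the negative part of the sectional curvature be bounded in $L^p$. The range of $p$ is optimal for $n\geq3$. The sectional hypothesis can be dropped if the manifold is not simply connected or if $n\leq 3$. It cannot be dropped in any dimension $n\geq4$, even when $\Ric\geq(n-1)k$, and without it infinitely many homotopy types occur in dimension $6$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\D_k^n(r)$ be a closed $r$--ball in the simply connected $n$--dimensional space form of curvature $k$, and let
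\[
\rad M=\min_{o\in M}\max_{x\in M}d(o,x)
\]
be the radius of a closed Riemannian $n$--manifold $M$. If $\Ric M\geq(n-1)k$ and $\rad M\leq r$, then Bishop's inequality gives
\[
\vol M\leq\vol\D_k^n(r).
\]
Suppose that equality almost holds. Under the stronger hypothesis $\sec M\geq k$, Grove and Petersen \cite{GP2} showed that $M$ is homeomorphic to $S^n$ or $\R P^n$, and Pro, Sill and Wilhelm \cite{PSW} replaced homeomorphic by diffeomorphic.

Since the inequality involves only Ricci curvature, one would like to know how much sectional curvature this classification needs. To measure the failure of the two curvature bounds at $x\in M$, set
\[
\varrho_k(x)=\Bigl((n-1)k-\min_{|v|=1}\Ric_x(v,v)\Bigr)_+,
\qquad
\kappa(x)=\bigl(-\min\sec_x\bigr)_+ .
\]

\begin{maintheorem}
Let $n\geq2$, $k\in\R$, $r>0$ and $p>n/2$.

\noindent 1. There is an $\varepsilon>0$ so that every closed Riemannian $n$--manifold $M$ with
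\begin{equation}\label{hyp}
\int_M\varrho_k^p\leq\varepsilon,\qquad \rad M\leq r,\qquad \vol M\geq\vol\D_k^n(r)-\varepsilon
\end{equation}
is either simply connected or diffeomorphic to $\R P^n$.

\noindent 2. For each $\Lambda\geq0$ there is an $\varepsilon>0$ so that every closed Riemannian $n$--manifold that satisfies (\ref{hyp}) and
\begin{equation}\label{sechyp}
\int_M\kappa^p\leq\Lambda
\end{equation}
is diffeomorphic to $S^n$ or $\R P^n$.
\end{maintheorem}

Part 2 contains the main theorem of \cite{PSW}. The constant $\Lambda$ is arbitrary, so Part 2 also applies when $\Ric M\geq(n-1)k$ and $\sec M\geq-K$, for any fixed $K$. The following examples show that (\ref{sechyp}) cannot be omitted and that $p$ cannot be lowered.

\begin{theorem}\label{examples}
Let $k\in\R$ and $r,\varepsilon>0$, with $r\leq\frac{\pi}{2\sqrt k}$ if $k>0$. Among the closed Riemannian $n$--manifolds with $\rad M\leq r$ and $\vol M\geq\vol\D_k^n(r)-\varepsilon$ are the following.

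\noindent 1. For $n\geq4$, a manifold with $\Ric\geq(n-1)k$ that is diffeomorphic to $S^2\times S^{n-2}$.

\noindent 2. For $n=6$, manifolds with $\Ric\geq(n-1)k$ of infinitely many homotopy types.

\noindent 3. For $n\geq3$, a manifold with infinite fundamental group and
$\int_M(k-\min\sec_x)_+^{n/2}\leq\varepsilon$.
\end{theorem}

Simply connected closed manifolds of dimension $2$ or $3$ are standard spheres, by the classification of surfaces and Perelman's proof of the Poincar\'e conjecture. So we have

\begin{corollary}
The main theorem of \cite{PSW} remains true with $\Ric M\geq(n-1)k$ in place of $\sec M\geq k$ if and only if $n\leq3$.
\end{corollary}

The proof of the Main Theorem begins by finding the spaces on which the maximal volume is attained.

\begin{definition}\label{models}
\textbf{(Model Spaces)} Assume $r\leq\frac{\pi}{2\sqrt k}$ if $k>0$. For $0\leq j\leq n$, let $\sigma_j$ be the isometry of $\D_k^n(r)$ that fixes the center and has differential $\mathrm{diag}(I_j,-I_{n-j})$ there. Set
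\[
X_j=\D_k^n(r)/\{v\sim\sigma_jv\text{ for }v\in\partial\D_k^n(r)\}.
\]
Equivalently, $X_j$ is the quotient of the double $\DD$ of $\D_k^n(r)$ by the involution $\hat\sigma_j(v,\pm)=(\sigma_jv,\mp)$.
\end{definition}

Each $X_j$ is an Alexandrov space with curvature $\geq k$. In the terminology of \cite{PSW}, $X_0$ is the crosscap and $X_{n-1}$ is the purse.

\begin{theorem}\label{rigidity}
Let $n\geq 2$, and assume $r<\frac{\pi}{\sqrt k}$ if $k>0$. Let $(X,d,\Hn)$ be an $\RCD((n-1)k,n)$ space with $\rad X\leq r$ and $\Hn(X)=\vol\D_k^n(r)$. Then $r\leq\frac{\pi}{2\sqrt k}$ if $k>0$, and $X$ is isometric to one of $X_0,\dots,X_n$.
\end{theorem}

For limits of manifolds with $\sec\geq k$ this description is due to Grove and Petersen \cite{GP2}, and for Alexandrov spaces to Li and Rong \cite{LR}. Triangle comparison is not available in our setting, and we use volume densities instead.

Call a sequence $\{M_\alpha\}$ \emph{extremal} if $M_\alpha$ satisfies (\ref{hyp}) with $\varepsilon=\varepsilon_\alpha\to0$. We will see that it subconverges to a space as in Theorem \ref{rigidity}, or to the round sphere when $k>0$ and $r\geq\frac{\pi}{\sqrt k}$. The Main Theorem then follows, by contradiction, from two stability theorems.

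\begin{theorem}\label{Ricci stab}
Let $\{M_\alpha\}$ be an extremal sequence with Gromov--Hausdorff limit $X$, and let $\alpha$ be sufficiently large.

\noindent 1. If $X$ is $X_0$ or the round sphere, then $M_\alpha$ is diffeomorphic to $\R P^n$ or $S^n$, respectively.

\noindent 2. If $X=X_j$ with $j\geq1$, then $M_\alpha$ is simply connected.
\end{theorem}

\begin{theorem}\label{Purse stab}
Let $\{M_\alpha\}$ be an extremal sequence that satisfies (\ref{sechyp}) and converges to $X_j$ with $j\geq1$. Then $j=n-1$, and $M_\alpha$ is diffeomorphic to $S^n$ for $\alpha$ sufficiently large.
\end{theorem}

The earlier extensions of \cite{PSW}, by Pro \cite{Pro} and by Pro and Wilhelm \cite{ProW}, treat other limit spaces and keep the bound $\sec\geq k$. Even with that bound, diffeomorphism stability fails for general limit spaces in every dimension $n\geq7$, according to a recent preprint of Galaz-Garc\'{\i}a, Qian, Tadman and Tuschmann \cite{GQTT}.

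To prove Theorem \ref{Purse stab} we follow the plan of \cite{PSW}, which builds on \cite{OSY}. The coordinate functions of the model are written in terms of distances and lifted to $M_\alpha$, where they decompose $M_\alpha$ into two fiber bundles. The arguments of \cite{PSW} rely on Toponogov's theorem and Perelman's Stability Theorem. We replace both by a hinge comparison that holds at \emph{every} vertex, for \emph{most} choices of one endpoint. The same decomposition then rules out the spaces $X_j$ other than the purse.

The examples in Parts 1 and 2 of Theorem \ref{examples} come from resolving the singular set of $X_{n-3}$ by a family of Eguchi--Hanson spaces. The use of these spaces to cap off isolated singularities under a lower Ricci bound goes back to Anderson \cite{And1,And2}; see also \cite{Otsu,Bre}. In particular, the case $n=4$ of Part 1 is a variant of a known construction.

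\begin{remark}
Suppose that $\Ric M_\alpha\geq(n-1)k$ and that $M_\alpha\to X_j$ is extremal, with $j\geq1$. By Theorem \ref{Ricci stab} the $M_\alpha$ are eventually orientable. So $X_j$ is orientable \cite{BBP} and has no boundary \cite{CC}, which forces $n-j$ to be odd. The values $n-j=1$ and $n-j=3$ occur. We do not know whether larger values do. For $n\geq4$ we also do not know whether convergence to the purse determines the topology under a Ricci bound alone.
\end{remark}

Section 2 fixes notation, and Section 3 lists the results that we quote. Theorems \ref{rigidity}, \ref{Ricci stab}, \ref{Purse stab} and \ref{examples} are proven in Sections 4, 5, 6 and 7. After rescaling, we take $k\in\{-1,0,1\}$ from now on.

\section{Conventions and Notations}

The manifolds $M$ and $M_\alpha$ are connected. We write $B(x,t)$ for an open metric ball, $\omega_n$ for the volume of the unit ball of $\R^n$, and
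\[
\D=\D_k^n(r),\qquad V_k(t)=\vol\D_k^n(t),\qquad a=1-\frac{n}{2p}>0 .
\]
The ball $\D$ always carries its length metric. The function $\sn_k$ solves $f''+kf=0$ with $f(0)=0$ and $f'(0)=1$.

A \emph{segment} is a minimal geodesic, and $\Uparrow_x^y$ is the set of initial directions of the segments from $x$ to $y$. Once a base point $x$ in a manifold has been fixed, $v_y\in T_xM$ denotes the shortest vector with $\exp_xv_y=y$. It is defined for almost every $y$.

The letters $c$ and $C$ stand for positive constants that do not depend on $\alpha$ and may change from line to line.

\section{Basic Tools From Ricci Curvature}

\subsection{Integral Bounds}

Put $\lambda=\min\{k,0\}$ and $\Theta(x,t)=\vol B(x,t)/V_\lambda(t)$, with $\Theta(x,0)=1$.

\begin{theorem}\label{PW} (\cite{PW1})
In a complete $n$--manifold, for $0\leq t_1<t_2\leq R$,
\[
\Theta(x,t_2)^{\frac1{2p}}\leq\Theta(x,t_1)^{\frac1{2p}}+C(n,p,k,R)\Bigl(\int_{B(x,t_2)}\varrho_k^p\Bigr)^{\frac1{2p}} .
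\]
\end{theorem}

The estimate is proven ray by ray. So it also holds when all of the balls are intersected with a set that is star-shaped about $x$ (see \cite{Aub}).

Call $B(x,t)$ \emph{$\eta$--Euclidean} if its Gromov--Hausdorff distance from a $t$--ball of $\R^n$ is less than $\eta t$.

\begin{theorem}\label{almost Eucl} (\cite{PW2}, see also \cite{Chen})
For each $\eta>0$ there is an $\eta'>0$ with the following property. If a ball in a complete $n$--manifold satisfies $\vol B(x,t)\geq(1-\eta')\omega_nt^n$ and $t^{2p-n}\int_{B(x,t)}\varrho_0^p\leq\eta'$, then $B(x,s)$ is $\eta$--Euclidean for all $s\leq\eta't$.
\end{theorem}

\begin{theorem}\label{Reif} (\cite{CC}, Theorems A.1.2 and A.1.3)
There is an $\eta=\eta(n)>0$ with the following property. Two closed Riemannian $n$--manifolds are diffeomorphic if, for some $t_0>0$, all of their balls of radius $\leq t_0$ are $\eta$--Euclidean and their Gromov--Hausdorff distance is less than $\eta t_0$.
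\end{theorem}

\subsection{Limit Spaces}

Let $(X,d,\Hn)$ be an $\RCD((n-1)k,n)$ space, and let
\[
\vartheta(z)=\lim_{t\to0}\frac{\Hn(B(z,t))}{\omega_nt^n}
\]
be its density. We use the following facts.

\begin{itemize}
\item[(R1)] The ratio $\Hn(B(z,t))/V_k(t)$ is nonincreasing in $t$. The density is lower semicontinuous, is at most $1$, and equals $1$ almost everywhere. If $t_i\to0$ and the ratio at $(z_i,Rt_i)$ tends to $1$ for every $R$, then $(X,d/t_i,z_i)$ converges to $\R^n$ \cite{DPG2}.
\item[(R2)] Suppose $\Hn(B(o,r))=V_k(r)$. If $k=1$ and $r\geq\pi$, then $X$ is the unit sphere. Otherwise there is a bijective local isometry from $\mathrm{int}\,\D$ to $B(o,r)$ that preserves the distance to the center \cite{DPG1,DPG2}.
\item[(R3)] A Lipschitz function whose local Lipschitz constant is at most $1$ almost everywhere is $1$--Lipschitz \cite{AGS}.
\item[(R4)] Segments do not branch \cite{Deng}.
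\end{itemize}

\begin{proposition}\label{limit}
For an extremal sequence and $\alpha$ large,
\begin{equation}\label{Ahlfors}
ct^n\leq\vol B(x,t)\leq Ct^n\qquad\text{for all }x\in M_\alpha\text{ and }t\leq3r .
\end{equation}
A subsequence converges, together with its volume measures, to an $\RCD((n-1)k,n)$ space $(X,d,\Hn)$ with $\rad X\leq r$ and $\Hn(X)=V_k(r)$.
\end{proposition}

\begin{proof}
Since $B(x,3r)=M_\alpha$, Theorem \ref{PW} gives $c\leq\Theta(x,t)\leq1+o(1)$, and hence (\ref{Ahlfors}). Ketterer \cite{Ket} proved that a noncollapsing sequence with bounded diameter and $\int\varrho_k^p\to0$ subconverges in the measured Gromov--Hausdorff topology to an $\RCD((n-1)k,n)$ space $(X,d,\mathfrak m)$. The $n$--dimensional density of $\mathfrak m$ is at most $1$ everywhere. By a theorem of Honda \cite{Hon}, finiteness of this density on a compact space implies that $\mathfrak m=c_0\Hn$ for a constant $c_0$. Now (R1) gives $c_0\leq1$ and
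\[
V_k(r)\leq\mathfrak m(X)=c_0\Hn(X)\leq c_0V_k(r).
\]
So $c_0=1$, and equality holds.
\end{proof}

\section{Maximal Volume Rigidity}

In this section we prove Theorem \ref{rigidity}. Choose $o\in X$ so that the closed $r$--ball about $o$ is $X$. The set $\Sigma=\{d(o,\cdot)=r\}$ has measure zero by (R1). The map in (R2) extends to a $1$--Lipschitz surjection
\[
Q:\D\longrightarrow X
\]
that preserves volume and satisfies $Q^{-1}(\Sigma)=\partial\D$. Curves that avoid $\Sigma$ lift to $\D$. Thus $Q$ preserves distances on $B(u,h/2)$ whenever $d(u,\partial\D)=h>0$.

\subsection{The Gluing Map}

\begin{lemma}\label{almost isom}
For each $\xi>0$ there is an $\eta>0$ so that every $v\in\partial\D$ with $\vartheta(Qv)>1-\eta$ has a neighborhood in $\D$ on which
\[
d(Qw,Qw')\geq(1-\xi)\,d(w,w').
\]
\end{lemma}

\begin{proof}
If not, there are $v_i\in\partial\D$ with $\vartheta(Qv_i)\to1$ so that the inequality fails in every neighborhood of $v_i$. Choose $s_i\to0$ so that the volume ratio at $(Qv_i,s_i)$ tends to $1$. Then choose $w_i,w_i'\in B(v_i,s_i/i)$ that violate the inequality, and set $t_i=d(w_i,w_i')$.

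By (R1), $(X,d/t_i,Qw_i)$ converges to $\R^n$. After passing to a subsequence, $(\D,d/t_i,w_i)$ converges to $\R^n$ or to a closed half-space, and $Q$ converges to a $1$--Lipschitz map from this space to $\R^n$. The limit map locally preserves distances in the interior, so it is the restriction of a rigid motion. But it sends two points at distance $1$ to points at distance at most $1-\xi$, a contradiction.
\end{proof}

Fix $\xi_0>0$ with $\frac12(1-\xi_0)^{-n}<\frac34$, and let $\eta_0\leq\frac14$ correspond to $\xi_0$ in Lemma \ref{almost isom}.

\begin{lemma}\label{counting}
There are $L,t_0>0$ so that the following hold for $0<t<t_0$.

\noindent 1. No three points of $\partial\D$ with mutual distances $\geq Lt$ are mapped into one closed $t$--ball.

\noindent 2. If $v,w\in\partial\D$ satisfy $d(v,w)\geq Lt$ and $d(Qv,Qw)\leq t$, then $\vartheta(Qv)>1-\eta_0$.
\end{lemma}

\begin{proof}
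The balls of radius $Lt/2$ in $\D$ about the given points are disjoint. Each has volume $(\frac12+o(1))\,\omega_n(Lt/2)^n$ as $t\to0$, and their images lie in one ball of radius $(L/2+1)t$. In Part 2 this ball can be centered at $Qv$. Both claims follow from (R1) if $(L/(L+2))^n>1-\eta_0$ and $t_0$ is small.
\end{proof}

By Part 1, each point of $\Sigma$ has one or two preimages. Let $\Omega$ be the set of $v\in\partial\D$ for which $Qv$ has two. Define $\sigma:\partial\D\to\partial\D$ by
\[
Q^{-1}(Qv)=\{v,\sigma v\}.
\]
So $\sigma$ is an involution, and its fixed point set is $\partial\D\setminus\Omega$.

\begin{lemma}\label{involution}
We have $\Omega=\{v\in\partial\D:\vartheta(Qv)>1-\eta_0\}$, and $\sigma$ is an isometry of $\partial\D$.
\end{lemma}

\begin{proof}
Each preimage contributes at least $\frac12$ to the density, so $\vartheta(Qv)=1$ for $v\in\Omega$. Conversely, suppose $\vartheta(Qv)>1-\eta_0$ and $v\notin\Omega$. By compactness, $Q^{-1}(B(Qv,t))$ shrinks to $v$ as $t\to0$. By Lemma \ref{almost isom}, it is then contained in $B(v,t/(1-\xi_0))$. Hence $\vartheta(Qv)\leq\frac12(1-\xi_0)^{-n}<\frac34$, a contradiction. This proves the first claim. It follows that $\Omega$ is open and that $Q$ is injective near each point of $\Omega$.

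If $v_i\to v$, then every limit point of $\sigma v_i$ is $v$ or $\sigma v$. When $v\in\Omega$, the first possibility is excluded by the previous sentence. So $\sigma$ is continuous.

Let $v\in\Omega$ and $\xi>0$. Since $\vartheta(Q\sigma v)=1$, Lemma \ref{almost isom} applies at $\sigma v$. For $w,w'\in\partial\D$ near $v$ it gives
\[
(1-\xi)\,d(\sigma w,\sigma w')\leq d(Qw,Qw')\leq d(w,w').
\]
Therefore $\sigma$ does not increase the length of curves in $\Omega$.

Now let $\gamma$ be any shortest arc in $\partial\D$. If $\gamma$ meets the closed set $\partial\D\setminus\Omega$, consider the first and last times that it does so. Between these times, replace $\sigma\circ\gamma$ by $\gamma$. In all cases we obtain a curve that joins the endpoints of $\sigma\circ\gamma$ and is no longer than $\gamma$. So $\sigma$ is $1$--Lipschitz for the intrinsic metric of $\partial\D$. Being an involution, it is an isometry.
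\end{proof}

\subsection{The Metric}

\begin{proof}[Proof of Theorem \ref{rigidity}]
The map $Q$ induces a $1$--Lipschitz bijection $\bar Q:\D/\sigma\to X$, where $\D/\sigma$ has the glued length metric $\bar d$. We first show that $\bar Q^{-1}$ is Lipschitz.

Let $v,w\in\partial\D$, and suppose that $t=d(Qv,Qw)$ is small and positive. If $d(v,\sigma v)\geq Lt$, then Part 1 of Lemma \ref{counting}, applied to $v,\sigma v,w$, gives $\bar d(v,w)<Lt$. Otherwise the midpoint $v_0$ of the short arc from $v$ to $\sigma v$ is fixed by $\sigma$, and $d(v,v_0)\leq Lt$. Then $d(Qv_0,Qw)\leq(L+1)t$, and $\vartheta(Qv_0)\leq1-\eta_0$ by Lemma \ref{involution}. So Part 2 of Lemma \ref{counting} gives $d(v_0,w)<L(L+1)t$. In both cases $\bar d(v,w)\leq Ct$.

The portions of a segment of $X$ before its first point in $\Sigma$ and after its last lift to $\D$ with the same length. Thus $\bar Q^{-1}$ is $C$--Lipschitz at small distances, and hence at all distances.

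For $q\in\D/\sigma$, the function $\bar d(q,\bar Q^{-1}(\cdot))$ is therefore Lipschitz on $X$. Its local Lipschitz constant is at most $1$ off the null set $\Sigma$. By (R3) it is $1$--Lipschitz, so $\bar Q$ is an isometry.

Suppose that $k=1$ and $\frac\pi2<r<\pi$. Near a suitable point of $\Sigma$, the space $X$ is isometric to $\D$ if $\sigma=\mathrm{id}$, and to the double of $\D$ otherwise. So short segments of $\D$ near this point are segments of $X$. But $\D$ is the complement of a strictly convex ball. A short geodesic of $\partial\D$ is then a segment of $\D$, and it extends as a segment both along $\partial\D$ and along its tangent great circle. This contradicts (R4).

Finally, every isometric involution of $\partial\D$ is conjugate to some $\sigma_j$.
\end{proof}

\section{Crosscap Stability and the Fundamental Group}

Here we prove Theorem \ref{Ricci stab}. By Proposition \ref{limit}, the volumes of balls of any fixed radius converge uniformly along the sequence.

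\begin{proof}[Proof of Part 1]
In both cases $X$ is a closed smooth manifold with a continuous Riemannian metric. For $X_0$ this is the metric induced on $\R P^n$ by $dt^2+\sn_k^2(r-|t|)\,g_{S^{n-1}}$. So the small balls of $X$ have almost Euclidean volume, uniformly in the center.

Let $\eta$ be as in Theorem \ref{Reif}. By Theorem \ref{almost Eucl} there is a $t_0>0$ so that, for large $\alpha$, all balls of radius $\leq t_0$ in $M_\alpha$ are $\eta$--Euclidean. After decreasing $t_0$, the same is true for every smooth metric on $X$ that is sufficiently $C^0$--close to the given one. Now apply Theorem \ref{Reif}.
\end{proof}

\begin{proof}[Proof of Part 2]
Let $\tilde M_\alpha$ be the universal cover of $M_\alpha$ and $\Gamma$ its deck group. Let $\tilde x\in\tilde M_\alpha$ lie over $x$.

\emph{Step 1: the integral bound lifts.} We use a star-shaped union of fundamental domains (cf. \cite{Aub}). Fix $m\in\mathbb N$, and suppose that $B(\tilde x,2r)$ contains at least $m$ points of the orbit $\Gamma\tilde x$. Let $T$ be the set of $y$ for which fewer than $m$ points of $\Gamma\tilde x$ are strictly closer to $y$ than $\tilde x$ is. By the triangle inequality, $T$ is star-shaped about $\tilde x$. Over almost every point of $M_\alpha$, it consists of the $m$ lifts closest to $\tilde x$. These lie in $B(\tilde x,4r)$, so
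\[
\vol\bigl(T\cap B(\tilde x,4r)\bigr)=m\vol M_\alpha
\qquad\text{and}\qquad
\int_T\varrho_k^p\leq m\varepsilon_\alpha .
\]
If $m>V_\lambda(4r)/V_k(r)$, this contradicts Theorem \ref{PW} for large $\alpha$. With $m$ so chosen, $B(\tilde x,r)\to M_\alpha$ is at most $m$-to-one. Hence $\int_{B(\tilde x,r)}\varrho_k^p\to0$, uniformly in $\tilde x$.

\emph{Step 2: there are no short essential loops.} Given $\eta>0$, fix a small $t>0$ and then a much smaller $\delta>0$. Every $t$--ball of $X_j$ contains the image of a $t$--ball of $\D$. Together with Step 1 and Theorem \ref{PW}, this shows that for large $\alpha$ and all $\tilde x$,
\[
\vol B(x,t)\geq(\tfrac12-\eta)\,\omega_nt^n
\qquad\text{and}\qquad
\vol B(\tilde x,t+\delta)\leq(1+\eta)\,\omega_nt^n .
\]
Let $\Gamma_\delta=\{\gamma\in\Gamma:d(\tilde x,\gamma\tilde x)\leq\delta\}$. Each point of $B(x,t)$ has at least $|\Gamma_\delta|$ lifts in $B(\tilde x,t+\delta)$. So $|\Gamma_\delta|\leq2$ if $\eta$ is small.

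Suppose that $\Gamma_\delta=\{1,\gamma\}$ with $\gamma\neq1$. Since $\Gamma_\delta$ is closed under inverses, $\gamma^2=1$. Moreover,
\[
\vol B(y,t+3\delta)\geq(1-2\eta)\,\omega_nt^n\qquad\text{for all }y\in B(\tilde x,2\delta).
\]
By Theorem \ref{almost Eucl}, all balls of radius $\leq2\delta$ about such points $y$ are as close to Euclidean as we please, provided $\eta$, $t$ and $\delta/t$ are small. In particular, if $d(y,z)\leq\delta$, then any two midpoints of $y$ and $z$ are within $d(y,z)/2$ of each other.

Set $y_0=\tilde x$, and let $y_{i+1}$ be a midpoint of $y_i$ and $\gamma y_i$. Since $\gamma^2=1$, the point $\gamma y_{i+1}$ is also a midpoint of this pair. By induction, $d(y_i,\gamma y_i)\leq2^{-i}\delta$ and $y_i\in B(\tilde x,2\delta)$. So the $y_i$ converge to a fixed point of $\gamma$, which is impossible. Thus $\Gamma_\delta$ is trivial for every $\tilde x$. In other words, all loops in $M_\alpha$ of length $\leq\delta$ are null-homotopic.

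\emph{Step 3: conclusion.} The space $X_j$ is the quotient of $\DD\cong S^n$ by an involution with a fixed point, so it is simply connected \cite{Arm}. The rest is standard (cf. \cite{SW}). Approximate a given loop in $M_\alpha$ by a loop in $X_j$, fill it with a disk, and triangulate the disk finely. Move the vertices back to $M_\alpha$ and join adjacent ones by segments. If the Gromov--Hausdorff distance is small compared with $\delta$, this writes the given loop, up to homotopy, as a product of conjugates of loops of length $\leq\delta$.
\end{proof}

\section{Purse Stability}

Throughout this section $\{M_\alpha\}$ is as in Theorem \ref{Purse stab}, and $\alpha$ is large enough for (\ref{Ahlfors}) to hold. The first two subsections develop the substitute for Toponogov's theorem. The last two use it to decompose $M_\alpha$.

\subsection{Comparison for Most Hinges}

Write $M=M_\alpha$. For a probability measure $\nu$ on $M$, set
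\[
F_\nu(y)=\frac12\int d(q,y)^2\,d\nu(q).
\]
A \emph{gradient} of $F_\nu$ at $x$ is a vector $\zeta=-\int w_q\,d\nu(q)$, where $w_q\in T_xM$ is a measurable choice of shortest vector with $\exp_xw_q=q$. If $\nu$ is absolutely continuous, then $F_\nu$ is $C^1$ and $\zeta=\nabla F_\nu(x)$.

\begin{hingelemma}\label{hinge}
Let $x\in M$ and $0<s\leq r$, and let $\nu$ be supported within distance $R$ of $x$. There is a function $E\geq0$ on $B(x,s)$ with
\begin{equation}\label{E small}
\int_{B(x,s)}\min\{1,E\}\leq Cs^{n+a}
\end{equation}
so that, for almost every $y\in B(x,s)$ and every gradient $\zeta$ of $F_\nu$ at $x$,
\begin{equation}\label{hinge ineq}
F_\nu(y)\leq F_\nu(x)+\langle\zeta,v_y\rangle+\tfrac12|v_y|^2+s(R+s)E(y).
\end{equation}
In addition, every Borel set $A\subset T_xM$ satisfies
\begin{equation}\label{exp vol}
\vol\{y\in B(x,s):v_y\in A\}\leq\vol A+Cs^{n+a}.
\end{equation}
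The constant $C$ does not depend on $x$, $s$ or $\nu$.
\end{hingelemma}

\begin{proof}
For $q\in M$, let $\mu_q$ be the positive part of the largest eigenvalue of $\Hess d(q,\cdot)-g/d(q,\cdot)$. It is defined away from $q$ and its cut locus. We estimate it by the method that Petersen and Wei \cite{PW1} use for the Laplacian.

Along a unit speed segment from $q$, let $J$ be the polar volume density. The function $\mu=\mu_q$ is locally Lipschitz and tends to $0$ as $t\to0$. The Riccati equation gives, almost everywhere,
\[
\mu'+\mu^2+\frac{2\mu}{t}\leq\kappa,
\qquad\text{and also}\qquad
\frac{J'}{J}\leq(n-1)\Bigl(\frac1t+\mu\Bigr).
\]
Since $2(2p-1)\geq n-1$, these combine to give
\[
(\mu^{2p-1}J)'\leq(2p-1)\kappa\mu^{2p-2}J-(2p-n)\mu^{2p}J .
\]
Integrate up to any time before the cut point and apply H\"older's inequality. Letting the time increase and integrating over all directions, we get
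\begin{equation}\label{mu}
\int_M\mu_q^{2p}\leq\Bigl(\frac{2p-1}{2p-n}\Bigr)^p\Lambda .
\end{equation}

The function $f=\frac12d(q,\cdot)^2$ is semiconcave, and $\Hess f\leq(1+d(q,\cdot)\mu_q)\,g$ away from the cut locus of $q$. Almost every unit speed segment $\gamma$ from $x$ meets this cut locus in a null set of times. For such $\gamma$, the singular part of $(f\circ\gamma)''$ is nonpositive, so
\[
(f\circ\gamma)''\leq1+(R+s)\,\mu_q\circ\gamma
\]
as measures, for times up to $s$ and $q$ in the support of $\nu$. By first variation, the initial derivative of $f\circ\gamma$ is at most $-\langle w_q,\gamma'(0)\rangle$ for every choice of $w_q$. Integrate twice along $\gamma$ and then over $q$. This gives (\ref{hinge ineq}), where $E(y)$ is the integral of
\[
\psi=\int\mu_q\,d\nu(q)
\]
over the segment from $x$ to $y$.

By (\ref{mu}), the function $\phi=\psi+(n-1)\mu_x$ has $\|\phi\|_{2p}\leq C$. Write the volume form about $x$ as $t^{n-1}h(t,u)\,dt\,du$, with $h=0$ beyond the cut locus, and set
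\[
I(u)=\int_0^s\phi(\exp_xtu)\,h(t,u)\,dt .
\]
Since $2p>n$, H\"older's inequality and (\ref{Ahlfors}) give
\begin{equation}\label{I}
\int_{S^{n-1}}I\,du=\int_{B(x,s)}\frac{\phi}{d(x,\cdot)^{n-1}}\leq Cs^a .
\end{equation}
We have $\partial_th\leq(n-1)\mu_xh$, so
\[
h(\ell,u)\leq h(t,u)+I(u)\qquad\text{for }0\leq t\leq\ell\leq s .
\]
Taking $t=0$ and using (\ref{I}) proves (\ref{exp vol}). The same inequality shows that either $h(\ell,u)\leq2I(u)$, or $h(t,u)\geq h(\ell,u)/2$ for all $t\leq\ell$. In both cases
\[
h(\ell,u)\min\{1,E(\exp_x\ell u)\}\leq2I(u),
\]
and (\ref{E small}) follows from (\ref{I}).
\end{proof}

When $\nu$ is the point mass at $q$, Inequality (\ref{hinge ineq}) reads
\begin{equation}\label{point hinge}
d(q,y)^2\leq|w_q-v_y|^2+2s\bigl(d(x,q)+s\bigr)E(y).
\end{equation}

\subsection{Contracting Balls and Lifting Directions}

The next proof is that of Grove and Petersen \cite{GP1}, with the Hinge Lemma in place of Toponogov's theorem.

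\begin{lemma}\label{contract}
There are $\ell_0,C_0>0$, independent of $\alpha$, so that every ball $B(x,\ell)\subset M_\alpha$ with $\ell\leq\ell_0$ is contractible in $B(x,C_0\ell)$.
\end{lemma}

\begin{proof}
Let $0<\theta<1$ and $d(x,y)=\theta s$, with $s>0$ small. Suppose that the convex hulls of $\Uparrow_x^y$ and of $\Uparrow_y^x$ both contain vectors of length $\leq\theta$.

Apply (\ref{point hinge}) at $x$ with $q=y$. For almost every $z\in B(x,s)$ with $d(x,z)\leq d(y,z)$ and $E(z)\leq\theta^2/4$, it gives
\[
\langle u,v_z\rangle\leq\theta s\qquad\text{for all }u\in\,\Uparrow_x^y .
\]
By Carath\'eodory's theorem, some convex combination of $u_0,\dots,u_n\in\,\Uparrow_x^y$ has length $\leq\theta$, and we may assume that $u_0$ has weight $\geq\frac1{n+1}$. It follows that $|\langle u_0,v_z\rangle|\leq2(n+1)\theta s$. By (\ref{E small}) and (\ref{exp vol}), the points of $B(x,s)$ that are at least as close to $x$ as to $y$ have volume at most $C(\theta+\theta^{-2}s^a)s^n$.

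The remaining points of $B(x,s)$ lie in $B(y,s)$, and the same bound applies to them by symmetry. This contradicts (\ref{Ahlfors}) if $\theta$ is small and $s$ is small in terms of $\theta$.

So there are $\theta,\ell_0>0$ such that, whenever $0<d(x,y)<\ell_0$, one of the two convex hulls is at distance $>\theta$ from the origin. At the corresponding point, some unit vector has inner product $>\theta$ with the directions of all segments to the other point. This is an open condition. A partition of unity therefore gives a smooth vector field on $\{0<d<\ell_0\}\subset M_\alpha\times M_\alpha$, of length $\leq1$, along which $d$ decreases at rate $\geq\theta$.

The flow line $(x(t),y(t))$ from $(x,y)$ reaches the diagonal within time $d(x,y)/\theta$. Follow $y(t)$, and then follow $x(t)$ backwards. This is a path from $y$ to $x$ of length at most $2d(x,y)/\theta$ that depends continuously on $y$.
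\end{proof}

For $q\in X_j$, set $F_q=\frac12d(q,\cdot)^2$. Choose $q_\alpha\to q$, and let $F_q^\alpha=F_\nu$, where $\nu$ is the normalized volume measure of $B(q_\alpha,1/\alpha)$. These functions are $C^1$, have uniformly bounded gradients, and converge uniformly to $F_q$.

Call a curve $\gamma$ in $X_j$ \emph{straight at $x=\gamma(0)$} if
\[
d(x,\gamma(\pm s))=s+o(s)\qquad\text{and}\qquad d(\gamma(-s),\gamma(s))=2s+o(s).
\]

\begin{lemma}\label{lift}
Let $\gamma$ be straight at $x$, and let $x_\alpha\to x$. Let $\mathcal Q\subset X_j$ be a finite set so that $F_q\circ\gamma$ is differentiable at $0$ for all $q\in\mathcal Q$. Then there are unit vectors $e_\alpha\in T_{x_\alpha}M_\alpha$ with
\[
dF_q^\alpha(e_\alpha)\longrightarrow(F_q\circ\gamma)'(0)\qquad\text{for all }q\in\mathcal Q .
\]
\end{lemma}

\begin{proof}
Fix a small $s>0$. In this proof, $o(s)$ denotes a quantity whose absolute value, after taking $\limsup_{\alpha\to\infty}$, is $o(s)$ as $s\to0$, and similarly for $o(s^2)$. We apply the Hinge Lemma on $B(x_\alpha,2s)$.

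For each $\nu$, the set $\{E>s^{a/2}\}$ has volume at most $Cs^{n+a/2}$. A ball of radius $s^{1+a/(4n)}$ has volume at least $cs^{n+a/4}$, which is much larger. So we can choose $y^+\in M_\alpha$ within $o(s)$ of $\gamma(s)$ at which (\ref{hinge ineq}) holds, with $E\leq s^{a/2}$, for all of the $F_q^\alpha$. We then choose $y^-$ within $o(s)$ of $\gamma(-s)$ with the same property, both for the $F_q^\alpha$ and for the point mass at $y^+$.

Put $v^\pm=v_{y^\pm}$. Then $|v^\pm|=s+o(s)$, and (\ref{point hinge}) gives $|v^+-v^-|^2\geq4s^2+o(s^2)$. By the parallelogram law, $|v^++v^-|=o(s)$. On the other hand, (\ref{hinge ineq}) gives
\[
dF_q^\alpha(v^\pm)\geq\pm s\,(F_q\circ\gamma)'(0)+o(s).
\]
Hence $dF_q^\alpha(v^+)=s\,(F_q\circ\gamma)'(0)+o(s)$. Take $e_\alpha=v^+/|v^+|$, with $s=s_\alpha$ tending to $0$ sufficiently slowly.
\end{proof}

\subsection{The Model Map and Its Approximations}

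Use the standard model of the space form in $\R^{n+1}$, with coordinates $x_0,\dots,x_n$ and with $\D$ centered on the $x_0$--axis. Then $\partial\D$ is given by $x_1^2+\dots+x_n^2=\sn_k^2r$, and $\sigma_j$ changes the signs of $x_{j+1},\dots,x_n$. So
\[
\Psi=\frac{(x_1,\dots,x_j)}{\sn_kr}
\]
is a well-defined map from $X_j$ onto the closed unit ball of $\R^j$. The set $\mathcal S=\{|\Psi|=1\}$ is the fixed sphere of $\sigma_j$ in $\partial\D$, and $\Psi$ maps it bijectively to $S^{j-1}$.

For $v\in\partial\D$ and $u\in\D$, the distance between their images in $X_j$ is the smaller of $d_\D(u,v)$ and $d_\D(u,\sigma_jv)$. In particular, distances from points of $\mathcal S$ are the same in $X_j$ as in $\D$. Let $q_i^\pm\in\mathcal S$ be the points with $x_i=\pm\sn_kr$, and let $H$ be the smooth function with $H(t^2/2)=\int_0^t\sn_k$. By the law of cosines, the components of $\Psi$ are
\begin{equation}\label{Psi}
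\Psi_i=\frac{H(F_{q_i^-})-H(F_{q_i^+})}{2\sn_k^2r},\qquad i=1,\dots,j .
\end{equation}

Replacing $F_q$ by $F_q^\alpha$ in (\ref{Psi}) gives a $C^1$ map $M_\alpha\to\R^j$. Let $\Psi^\alpha$ be a smooth map within $1/\alpha$ of it in the $C^1$ norm. Then $\Psi^\alpha\to\Psi$ uniformly. Where $\Psi^\alpha\neq0$, set $G^\alpha=\Psi^\alpha/|\Psi^\alpha|$.

\subsection{The Bundle Decomposition}

Set
\[
E_\alpha=\{|\Psi^\alpha|\leq\tfrac12\}\qquad\text{and}\qquad A_\alpha=\{|\Psi^\alpha|\geq\tfrac12\}.
\]

\begin{submersionlemma}\label{submersion}
Fix $t<1$. For $\alpha$ sufficiently large, $\Psi^\alpha$ is a submersion at all points of $\{|\Psi^\alpha|\leq t\}$, and $G^\alpha$ is a submersion at all points of $A_\alpha$.
\end{submersionlemma}

By Ehresmann's theorem, $\Psi^\alpha$ then makes $E_\alpha$ a trivial bundle $D^j\times N$, where $N=(\Psi^\alpha)^{-1}(0)$ is a nonempty closed $(n-j)$--manifold. The restriction of $G^\alpha$ to $\partial A_\alpha=S^{j-1}\times N$ is the projection to the first factor. So $G^\alpha:A_\alpha\to S^{j-1}$ is also locally trivial, and each of its fibers $W$ is a compact manifold with $\partial W=N$.

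\begin{fiberlemma}\label{fiber}
The following hold for $\alpha$ sufficiently large.

\noindent 1. The fibers $W$ are contractible.

\noindent 2. The manifold $N$ is connected. If $j<n$, then $H^1(N;\Z_2)\neq0$.
\end{fiberlemma}

\begin{proof}[Proof of Theorem \ref{Purse stab} assuming the two lemmas]
Since $N$ bounds a compact contractible manifold, Lefschetz duality shows that it has the $\Z_2$--cohomology of $S^{n-j}$. As $N$ is connected, $j<n$. As $H^1(N;\Z_2)\neq0$, it follows that $n-j=1$.

Thus $E_\alpha\cong D^{n-1}\times S^1$, and $A_\alpha$ is a smooth $D^2$--bundle over $S^{n-2}$. The trivialization of $E_\alpha$ restricts to a trivialization of the circle bundle $\partial A_\alpha$. By Smale's theorem \cite{Sm}, the group of diffeomorphisms of $D^2$ that fix the boundary pointwise is contractible. So this trivialization extends over $A_\alpha$, and
\[
M_\alpha\cong D^{n-1}\times S^1\cup_{\mathrm{id}}S^{n-2}\times D^2\cong S^n. \qedhere
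\]
\end{proof}

\begin{proof}[Proof of the Submersion Lemma]
If the lemma fails, then along a subsequence there are critical points $x_\alpha\to x\in X_j$. Consider the following unit speed curves through $x$:
\begin{itemize}
\item the geodesics of $\D$, if $x$ is an interior point;
\item the geodesics of $\partial\D$, if $x$ comes from $\partial\D\setminus\mathcal S$;
\item the geodesics of $\mathcal S$, if $x\in\mathcal S$.
\end{itemize}
By our description of the distance in $X_j$, all of them are straight at $x$. The velocities $(\Psi\circ\gamma)'(0)$ span $\R^j$ in the first two cases. In the third case they span $\Psi(x)^\perp$.

Along these curves, each $F_{q_i^\pm}$ is differentiable at $0$, unless $k=1$, $r=\frac\pi2$ and $x$ is antipodal to $q_i^\pm$. In that event $H'(F_{q_i^\pm}(x))=0$. So the corresponding term of $d\Psi^\alpha$ at $x_\alpha$ tends to $0$, as does its counterpart in $(\Psi\circ\gamma)'(s)$ when $s\to0$, and we leave that point out of $\mathcal Q$.

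For each of our curves, Lemma \ref{lift} now gives unit vectors $e_\alpha$ at $x_\alpha$ with
\[
d\Psi^\alpha(e_\alpha)\longrightarrow(\Psi\circ\gamma)'(0).
\]
If $|\Psi(x)|<1$, then $d\Psi^\alpha$ is onto at $x_\alpha$ for large $\alpha$, and so is $dG^\alpha$ where it is defined. If $|\Psi(x)|=1$, then for large $\alpha$ we have $|\Psi^\alpha(x_\alpha)|>t$, and $dG^\alpha$ is onto at $x_\alpha$. Both cases contradict the choice of $x_\alpha$.
\end{proof}

\begin{proof}[Proof of the Fiber Lemma]
For Part 1 it suffices to treat one point $u$ in each component of $S^{j-1}$. Let $W$ be the fiber over $u$, let $x$ be the unique point of $\Psi^{-1}(u)$, and let $x_\alpha\to x$. Let $U\subset S^{j-1}$ be the closed hemisphere centered at $u$.

Choose $\ell\leq\ell_0$ so that $|\Psi-u|<\frac14$ on $B(x,2C_0\ell)$. For large $\alpha$, the ball $B(x_\alpha,C_0\ell)$ then lies in the part of $A_\alpha$ over $U$. This part is diffeomorphic to $U\times W$.

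Next choose $t\in(\frac12,1)$ so that $\Psi^{-1}([t,1]u)\subset B(x,\ell/2)$. For large $\alpha$, the set $W_t=W\cap\{|\Psi^\alpha|\geq t\}$ lies in $B(x_\alpha,\ell)$. So by Lemma \ref{contract}, the inclusion $W_t\to U\times W$ is null-homotopic. By the Submersion Lemma, $W$ is the union of $W_t$ and a collar $N\times[\frac12,t]$. So this inclusion is also a homotopy equivalence, and $W$ is contractible.

For Part 2, let $Z=\Psi^{-1}(0)$. This set is path connected. Any two points of $N$ are close to points of $Z$. Join the latter by a path in $Z$, and approximate the path by a broken segment in $M_\alpha$. For large $\alpha$, the broken segment stays in $E_\alpha\cong D^j\times N$. So $N$ is connected.

Now let $j<n$. The map $\DD\to X_j$ is a double cover away from $\mathcal S$. So there is a $\delta>0$ for which the two preimages of each point of $K=\{|\Psi|\leq\frac34\}$ are more than $10\delta$ apart. A chain of points of $K$ with steps $<\delta$ then has a unique lift with steps $<\delta$, once its first point is lifted.

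For large $\alpha$, the Gromov--Hausdorff approximation sends a finely subdivided loop in $E_\alpha$ to such a chain. Whether the lift closes up is unchanged by refinement and by homotopy, because small triangles lift to closed chains. So we get a homomorphism $\pi_1(E_\alpha)\to\Z_2$. The preimage of $Z$ in $\DD$ is the connected sphere $S^{n-j}$, so some loop in $Z$ does not lift to a loop. Approximating it in $E_\alpha$ shows that the homomorphism is nontrivial. Hence $H^1(N;\Z_2)\neq0$.
\end{proof}

Theorem \ref{Purse stab} is now established, and with it the Main Theorem.

\section{The Examples}

In this section $r\leq\frac\pi2$ if $k=1$.

\subsection{Smoothing the Double}

Choose $k'>k$ and $r'<r$, close to $k$ and $r$, so that $\sn_{k'}'>0$ on $[0,r']$. The function $f(t)=\sn_{k'}(r'-|t|)$ satisfies $f''+k'f\leq0$ as a distribution, and $(f')^2+k'f^2=1$ for $t\neq0$. Mollify $f$ near $0$ with an even kernel, and patch the result to $f$ with a fixed even cutoff. The new function satisfies $f''+k'f\leq o(1)$ and $(f')^2+k'f^2\leq1+o(1)$ where it has been changed.

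So $dt^2+f^2g_{S^{n-1}}$ becomes a smooth metric on $S^n$ with $\sec>k$. It is invariant under $\hat\sigma_j(t,u)=(-t,\sigma_ju)$. Let $O_j$ be the quotient orbifold. We have
\begin{equation}\label{orbifold}
\sec O_j>k,\qquad\rad O_j\leq r'<r,\qquad\vol O_j>V_k(r)-\varepsilon ,
\end{equation}
and the $r'$--ball about the image $o$ of the poles covers $O_j$.

Take $O=O_{n-3}$, with metric $g_O$. Its singular set is a sphere $S=S^{n-4}$. A tubular neighborhood of $S$ is identified with a disk bundle in $\mathcal N/\pm1$, where $\mathcal N=S\times\R^4$ is the normal bundle of $S$ in $S^n$.

\subsection{Resolving the Singular Set}

The Eguchi--Hanson metric \cite{EH} with parameter $c>0$ is
\[
g_c=\frac{d\rho^2}{w}+\rho^2(\eta_1^2+\eta_2^2+w\,\eta_3^2),\qquad w=1-\frac{c^4}{\rho^4},\quad\rho\geq c .
\]
Here $\eta_1,\eta_2,\eta_3$ is the standard orthonormal coframe of the round $\R P^3$, and $\eta_3$ is dual to the Hopf field. This is a complete, Ricci flat, $U(2)$--invariant metric on the blow-up $T^*S^2=\mathcal O(-2)$ of $\mathbb C^2/\pm1$. We write $g_0$ for the flat metric of $\mathbb C^2/\pm1$.

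For $c>0$, the function $\rho$ is smooth on $T^*S^2$. The eigenvalues of $\rho\Hess\rho$ are $2-2w$, $w$, $w$ and $2-w$. So for all $c\geq0$,
\begin{equation}\label{EH}
|\nabla\rho|\leq1,\qquad0\leq\Hess\rho\leq\frac2\rho\,g_c,\qquad\Delta\rho\geq\frac3\rho .
\end{equation}
By scaling, the curvature of $g_c$ is $O(\rho^{-2})$, and the Killing fields $Y$ of the $U(2)$--action satisfy $|\nabla^iY|=O(\rho^{1-i})$, uniformly in $c$.

Let $J$ be any orthogonal complex structure on the bundle $\mathcal N$. Blowing up each fiber of $\mathcal N/\pm1$ turns $O$ into a closed smooth manifold $M_J$.

\begin{proposition}\label{resolve}
Each $M_J$ has a metric with $\Ric\geq(n-1)k$, radius $\leq r$ and volume $\geq V_k(r)-\varepsilon$.
\end{proposition}

\begin{proof}
We first glue in the Eguchi--Hanson metrics with an error of order $1/\rho$ in the Ricci curvature. We then absorb the error by a conformal change.

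Fix a unitary connection on $(\mathcal N,J)$ and finitely many local unitary trivializations. Let $b>0$ be small, and put $c=b^2$. Let $\hat g$ be the connection metric on the blown up bundle, with base metric $g_S$ and fiber metric $g_c$. For $\rho>c$ we identify the fibers with those of $\mathcal N/\pm1$, so that $\rho$ is the $g_O$--distance to $S$.

Call a symmetric tensor $h$ \emph{negligible} if $|\nabla^ih|\leq C\rho^{1-i}$ for $i=0,1,2$, with $C$ independent of $b$. In each trivialization, the following tensors are negligible with respect to the product metrics that appear in them.
\begin{itemize}
\item The tensor $\hat g-(g_S\oplus g_c)$, by the bounds on the Killing fields.
\item The tensor $g_O-(g_S\oplus g_0)$, since it is smooth on $\mathcal N$ and vanishes along $S$.
\item The tensor $(g_S\oplus g_c)-(g_S\oplus g_0)$ on $\{b\leq\rho\leq2b\}$, where $c^4/\rho^4\leq b^4$.
\end{itemize}
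Let $\chi$ be a cutoff function that is $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and set
\[
g'=\chi(\rho/b)\,\hat g+\bigl(1-\chi(\rho/b)\bigr)g_O .
\]
Then $g'=g_O$ outside $\{\rho\leq2b\}$. On a tube $\{\rho\leq\rho_0\}$ of fixed size, $g'$ differs locally from one of the two product metrics by a negligible tensor. Using (\ref{EH}), we find that on this tube the metric $g'$ satisfies
\[
\Ric_{g'}\geq-\frac C\rho\,g',\quad|\nabla\rho|^2\leq1+C\rho,\quad\Hess\rho\geq-Cg',\quad\Delta\rho\geq\frac3\rho-C .
\]

Put $\beta=1-\frac1n$ and $\varphi=\chi(\rho/\rho_0)\rho^\beta$. For $0<\delta\leq1$, the metric $g=e^{-2\delta\varphi}g'$ has
\begin{align*}
\Ric_g={}&\Ric_{g'}+\delta\bigl((n-2)\Hess\varphi+(\Delta\varphi)g'\bigr)\\
&+(n-2)\delta^2\bigl(d\varphi\otimes d\varphi-|d\varphi|^2g'\bigr).
\end{align*}
On $\{\rho\leq\rho_0\}$, the last two terms together are at least
\[
\delta\beta\rho^{\beta-2}\bigl(3-(n-1)(1-\beta)-C\rho^\beta\bigr)g' .
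\]
Since $(n-1)(1-\beta)<1$ and $\beta\geq\frac34$, we can fix $\rho_0$, independently of $b$ and $\delta$, so that
\begin{equation}\label{gain}
\Ric_g\geq\Ric_{g'}+\delta\rho^{-1-\frac1n}g'\qquad\text{on }\{\rho\leq\rho_0\}.
\end{equation}

Next fix a small $\delta$. Outside $\{\rho<\rho_0\}$, the metric $g$ is $C^2$--close to $g_O$. On $\{2b\leq\rho\leq\rho_0\}$, it is $C^0$--close to $g_O$, and $\Ric_g\geq\Ric_{g_O}$ by (\ref{gain}). So by (\ref{orbifold}), $\Ric_g>(n-1)k\,g$ on both regions, for every $b$. On $\{\rho\leq2b\}$, (\ref{gain}) gives
\[
\Ric_g\geq\rho^{-1}\bigl(\delta(2b)^{-\frac1n}-C\bigr)g',
\]
which exceeds $(n-1)k\,g$ once $b$ is small.

The volume of $g$ tends to $\vol O$ as $\delta,b\to0$. To estimate the radius, recall that $g'$ is uniformly bi-Lipschitz to the product metrics on the tube. So there is a finite subset of $O\setminus S$ that is $(r-r')$--dense in $(M_J,g')$ for all small $b$. Segments between nonsingular points of $O$ avoid $S$. Hence the segments from $o$ to this finite set avoid $\{\rho\leq2b\}$ for small $b$. They have length $\leq r'$, and $g\leq g'$, so $\rad(M_J,g)\leq r$.
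\end{proof}

\subsection{The Topology of the Examples}

\begin{proof}[Proof of Theorem \ref{examples}]
\emph{Part 1.} Take $J$ to be constant, and let $T$ be the unit disk bundle of $T^*S^2$. The complement of an open tube about $S$ in $O$ is $D^{n-3}\times\R P^3$. So
\[
M_J=D^{n-3}\times\partial T\cup_{\mathrm{id}}S^{n-4}\times T=\partial(D^{n-3}\times T).
\]
This is the sphere bundle of $T^*S^2\oplus\R^{n-3}$, which is a trivial vector bundle for $n\geq4$. Thus $M_J\cong S^2\times S^{n-2}$.

\emph{Part 2.} Here $S=S^2$. A rank two complex vector bundle over $S^2$ with even first Chern number is trivial as a real bundle. So for each integer $m\geq1$, there is a $J$ with $c_1(\mathcal N,J)[S^2]=2m$.

Let $P\subset M_J$ be the exceptional set, that is, the projectivization of $(\mathcal N,J)$. Its normal bundle is $\mathcal L^{\otimes2}$, where $\mathcal L$ is the tautological line bundle. Its complement is orientable and is homotopy equivalent to $\R P^3$. So $M_J$ is orientable, and by the Thom isomorphism, $H^2(M_J;\mathbb Q)$ is spanned by the Poincar\'e dual $[P]$. The relation $c_1(\mathcal L)^2=c_1(\mathcal L)\,c_1(\mathcal N)$ on $P$ gives
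\[
[P]^3[M_J]=4\,c_1(\mathcal L)^2[P]=\pm8m .
\]
Let $x$ generate $H^2(M_J;\Z)$ modulo torsion. The class $[P]$ takes the value $-2$ on a fiber of $P\to S^2$, so it is $\pm x$ or $\pm2x$ modulo torsion. Therefore $|x^3[M_J]|\geq m$. This number is a homotopy invariant, so infinitely many homotopy types occur.

\emph{Part 3.} Start with $O_0=\R P^n$. Interpolating in normal coordinates on a ball of radius $2s$, we make the metric flat on a ball of radius $s$, with curvature bounded independently of $s$.

Given $\delta>0$, there is a smooth, positive, even, convex function $f$ with $ff''\leq\delta$ and with $f'=\pm1$ outside a compact interval. Indeed, the even solution of $ff''=\delta$ with $f(0)=1$ has $(f')^2=2\delta\log f$, and we cut off its second derivative as $|f'|$ reaches $1$. The metric $dt^2+f^2g_{S^{n-1}}$ on $\R\times S^{n-1}$ has two Euclidean ends. The eigenvalues of its curvature operator are $-f''/f$ and $(1-(f')^2)/f^2\geq0$. So
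\[
\int\kappa^{n/2}=\vol S^{n-1}\int(ff'')^{\frac n2-1}f''\,dt\leq2\,\delta^{\frac n2-1}\vol S^{n-1}.
\]
This integral is scale invariant. Remove two tiny balls from the flat region, and insert a scaled copy of the neck. The result is $\R P^n$ with a $1$--handle attached, and its fundamental group is infinite. Since $n\geq3$, it follows from (\ref{orbifold}) that it has the required curvature integral, radius and volume when $\delta$, $s$ and the scale of the neck are small.
\end{proof}

\end{document}
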